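\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{C})}
\newcommand{\res}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{Wetzel families with prescribed numbers of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
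Schilhan and Weinert proved that every possible value of the continuum is consistent with a \emph{Wetzel family}, a family $\F$ of entire functions with fewer than $|\F|$ values at each point. For every possible value of the continuum we construct a model in which the number of values can be prescribed point by point: every assignment of infinite cardinals occurs, unless it violates one of two conditions that are necessary in $\ZFC$. When the continuum is regular, Martin's Axiom holds in the model, and the only restriction is that, for $\lambda<|\F|$, at most $\lambda^+$ points receive at most $\lambda$ values. We also obtain, with continuum $\aleph_2$, a family of $\aleph_2$ entire functions such that at each point all but $\aleph_1$ of them take their value in one countable set.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct entire functions agree at only countably many points. For a large family $\F$ of entire functions, the sets $\F(z)=\{f(z):f\in\F\}$ therefore cannot be small too often. Wetzel asked whether $\F$ must be countable when all the sets $\F(z)$ are, and Erd\H{o}s \cite{Erdos} showed that there is a counterexample exactly when $\CH$ holds. Erd\H{o}s then asked what happens without $\CH$ if one only demands fewer than $\cc=2^{\aleph_0}$ values.

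A family with $|\F(z)|<|\F|$ for all $z\in\C$ is called a \emph{Wetzel family}. Kumar and Shelah \cite{KS} showed that the Cohen model has none, and that one can exist with $\cc=\aleph_{\omega_1}$. The main theorem of Schilhan and Weinert \cite[Theorem 5.14]{SW} says that under $\GCH$, for each $\kappa$ of uncountable cofinality, some cofinality preserving extension has $\cc=\kappa$ and a Wetzel family, and satisfies $\MA$ if $\kappa$ is regular. They remark that their family can be made to take $\cc$ values outside a given infinite set, and they suggest a guessing argument for treating all such sets when $\kappa$ is regular.

Behind these results lies a more general problem: which functions $z\mapsto|\F(z)|$ are possible? We call this function the \emph{profile} of $\F$. Erd\H{o}s' counting argument gives the restriction
\[
|\{z\in\C:|\F(z)|\le\lambda\}|\le\lambda^+\qquad\text{for all infinite }\lambda<|\F|.
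\]
Our main result, Theorem~\ref{thm:main}, has the hypotheses of the Schilhan--Weinert theorem and determines all profiles with infinite values in the extension. For regular $\kappa$, we get $\MA+\cc=\kappa$, and the displayed inequality is the \emph{only} restriction. For singular $\cc$ we find a second restriction in $\ZFC$, and in our model there are no others. We also get $\MA_\lambda$ for all $\lambda<\cf(\kappa)$, which is as much as K\"onig's theorem allows. The functions can be taken to grow no faster than any superpolynomial rate fixed in advance, whereas polynomials never form a Wetzel family \cite[Lemma 3.3]{SW}.

All of these families come from a single object, which we call a universal system. For regular $\kappa\ge\aleph_2$, its lowest layer assigns a \emph{countable} set $Y(z)$ to each $z\in\C$, so that for \emph{every} set $X$ of size $\aleph_1$ there are $\cc$ entire functions with $f(z)\in Y(z)$ for all $z\in X$. This is related to the universal sets considered in \cite{KS,SW}, where the target does not depend on $z$. Those are ruled out by $\MA+\neg\CH$ \cite[Theorem 6.5]{SW}. One consequence is that, for $\cc=\lambda^{++}$, a Wetzel family can concentrate at each point on only $\lambda$ values, and this is optimal (Corollary~\ref{cor:essential}).

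The proof follows the plan of \cite{SW}: one first adds almost disjoint functions, and then uses them in a ccc iteration to distribute Cohen generic values among the entire functions being added. There are two main differences. First, the preparation now produces almost disjoint \emph{partial} functions on all relevant domains at once, and it has a covering property that takes care of domains appearing later. Second, the iteration preserves a combinatorial property, freeness, in place of the ccc of certain products.

After the preliminaries, Section~\ref{sec:profiles} proves the two restrictions and shows that a universal system realizes every function that obeys them. Section~\ref{sec:ad} contains the preparation and uses no analysis. The iteration is carried out in Section~\ref{sec:main}. We close with the questions that our results leave open.

\section{Preliminaries}

\subsection{Complex analysis}

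We write $\Hol$ for the set of entire functions. For $\mathcal G\subseteq\Hol$ let
\[
Z(\mathcal G)=\{z\in\C: f(z)=g(z)\text{ for some distinct }f,g\in\mathcal G\}.
\]
By the identity theorem, $|Z(\mathcal G)|\le|\mathcal G|+\aleph_0$. Entire functions are interpreted in forcing extensions through their Taylor series. A non-zero entire function gains no zeros in an extension, since the number of its zeros in a rational disc is absolute. Here a \emph{rational disc} is an open disc with Gaussian rational center and rational radius, and a \emph{rational polynomial} has Gaussian rational coefficients.

Throughout, fix in the ground model a continuous $\varphi\colon[0,\infty)\to[1,\infty)$ with $\varphi(r)/r^k\to\infty$ as $r\to\infty$, for every $k$. Choose a non-decreasing sequence of positive integers $w_k\ge\sup_r r^k/\varphi(r)$. Let $E$ be the space of power series $f=\sum_k a_kz^k$ for which all the norms
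\[
\|f\|_n=\sum_k|a_k|w_{k+n}\qquad(n\in\omega)
\]
are finite. Then $|f(z)|\le\|f\|_0\,\varphi(|z|)$, so $E\subseteq\Hol$ and evaluations are continuous. The space $E$ is a Fr\'echet space in which the rational polynomials are dense. Multiplication by a polynomial is continuous on $E$, as $\|zf\|_n=\|f\|_{n+1}$.

A \emph{ball} is a set $U=\{f\in E:\|f-P\|_n<2^{-n}\}$, given by its code $(P,n)$, where $P$ is a rational polynomial. For a ball $U'$ with code $(P',n')$, write $U'\prec U$ if $n'>n$ and $\|P'-P\|_n+2^{-n'}<2^{-n}$. This relation is transitive and absolute, and it implies $\overline{U'}\subseteq U$. Every $f\in U$ has a neighborhood base consisting of balls $U'\prec U$. We write $\preceq$ for ``$\prec$ or equal'', and $U(z)=\{f(z):f\in U\}$.

A finite set $s\subseteq\C\times\C$ \emph{fits} $U$ if $s\subseteq f$ for some $f\in U$. In particular, $s$ is then a function.

\begin{lemma}\label{lem:fit}
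Let $U$ be a ball.
\begin{enumerate}
\item The statements ``$s$ fits $U$'' and, for a rational disc $O$, ``$U(z)\subseteq O$'' are absolute between a model and its forcing extensions.
\item If $z\notin\dom s$ and $s\cup\{(z,v)\}$ fits $U$, there is a rational disc $O\ni v$ such that, in every forcing extension, $s\cup\{(z,v')\}$ fits $U$ for all $v'\in O$.
\item Suppose that $r\cup t$ fits $U$ and $\dom r\cap\dom t=\emptyset$. Then $r\cup t$ fits a ball $U'$ with the following property: whenever both $r\cup t'$ and $t\cup t'$ fit $U'$, the set $r\cup t\cup t'$ fits $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f\in E$ let $I_f$ be the Lagrange polynomial interpolating $s-f$ on $\dom s$. It depends continuously on $f$. So $s$ fits $U$ iff $P+I_P\in U$ for some rational polynomial $P$. Also, $U(z)$ is open, so $U(z)\not\subseteq O$ iff $P(z)\notin\overline O$ for some rational polynomial $P\in U$. Both criteria are absolute.

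(2) Let $f\in U$ be a witness, and let $g$ be a polynomial that vanishes on $\dom s$ and has $g(z)=1$. If $(P,n)$ codes $U$, then $f+(v'-v)g\in U$ as soon as $\|f-P\|_n+|v'-v|\,\|g\|_n<2^{-n}$.

(3) This is the interpolation device of \cite[Lemma 5.8]{SW}. Let $g$ be a polynomial that is $0$ on $\dom r$ and $1$ on $\dom t$. Let $f_0\in U$ extend $r\cup t$. By continuity there is a ball $U'\ni f_0$ such that $f+g\cdot(h-f)\in U$ for all $f,h\in U'$. If $f\supseteq r\cup t'$ and $h\supseteq t\cup t'$, this function extends $r\cup t\cup t'$.
\end{proof}

\subsection{Forcing}

Our reference for forcing is \cite{Kunen}. We use the following standard facts about a ccc poset. Given conditions $p_i$, $i<\omega_1$, some condition forces that $p_i$ is in the generic filter for uncountably many $i$. Given a sequence $\langle x_i\rangle$ of sets of ordinals in the extension and a ground model sequence $\langle\nu_i\rangle$ of infinite cardinals with $|x_i|\le\nu_i$, there is a ground model sequence $\langle y_i\rangle$ with $x_i\subseteq y_i$ and $|y_i|\le\nu_i$.

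Finite support iterations of ccc posets are ccc. If the length $\kappa$ of such an iteration has uncountable cofinality, then every subset of an ordinal below $\cf(\kappa)$ appears at an intermediate stage.

\section{Profiles and universal systems}\label{sec:profiles}

The results of this section are theorems of $\ZFC$.

\begin{definition}
A set $X\subseteq\C$ is \emph{confined} if for every increasing chain $\langle\mathcal G_i:i<\cf(\cc)\rangle$ with union $\Hol$ there is $i$ such that $X\subseteq Z(\mathcal G_i)$.
\end{definition}

\begin{lemma}\label{lem:confined}
Sets of size less than $\cf(\cc)$ are confined, confined sets have size less than $\cc$, and some set of size $\cf(\cc)$ is not confined. In particular, if $\cc$ is regular, then $X$ is confined iff $|X|<\cc$.
\end{lemma}

\begin{proof}
If $|X|<\cf(\cc)$, choose for each $z\in X$ two distinct functions that agree at $z$. In any given chain, one $\mathcal G_i$ contains all of them. For the other two assertions, take a chain with $|\mathcal G_i|<\cc$ for all $i$. Then $|Z(\mathcal G_i)|<\cc$, and choosing one point outside each $Z(\mathcal G_i)$ gives a set that is not confined.
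\end{proof}

\begin{definition}
Let $\theta\le\cc$ be an infinite cardinal. A function $\mu$ from $\C$ to the infinite cardinals $\le\theta$ is \emph{$\theta$-feasible} if, for every infinite cardinal $\lambda<\theta$, the set $\{z:\mu(z)\le\lambda\}$
\begin{enumerate}
\item[(F1)] has size at most $\lambda^+$, and
\item[(F2)] is confined, unless $\lambda^+=\theta=\cf(\cc)$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:confined}, (F1) implies (F2) when $\cc$ is regular.

\begin{prop}\label{prop:necessary}
If $\F\subseteq\Hol$ has infinite size $\theta$, then its profile satisfies \textup{(F1)} and \textup{(F2)}.
\end{prop}

\begin{proof}
Let $\lambda<\theta$ be infinite and $X=\{z:|\F(z)|\le\lambda\}$. Then $X\subseteq Z(\mathcal G)$ for every $\mathcal G\subseteq\F$ of size greater than $\lambda$. This gives (F1). Unless $\lambda^+=\theta=\cf(\cc)$, there is $\nu\in\{\lambda^+,\lambda^{++}\}$ with $\nu\le\theta$ and $\nu\ne\cf(\cc)$. As $\nu$ is regular, every increasing chain of length $\cf(\cc)$ with union $\Hol$ has a member containing $\nu$ elements of $\F$. This gives (F2).
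\end{proof}

A function $\mu$ whose values are infinite cardinals is \emph{admissible} if $|\{x\in\dom\mu:\mu(x)\le\lambda\}|\le\lambda^+$ for every infinite cardinal $\lambda$.

\begin{definition}\label{def:system}
A \emph{universal system} consists of sets $Y_\lambda(z)\subseteq\C$ of size at most $\lambda$, for $z\in\C$ and infinite cardinals $\lambda<\cc$, with the following property. Let $X\subseteq\C$ be confined and let $\mu\colon X\to\cc$ be admissible. Call $f$ \emph{$\mu$-tame} if $f\in E$ and $f(z)\in Y_{\mu(z)}(z)$ for all $z\in X$. Then the $\mu$-tame functions take $\cc$ values at every point outside $X$.
\end{definition}

\begin{prop}\label{prop:realize}
If there is a universal system, then every $\theta$-feasible function is the profile of a family $\F\subseteq E$ of size $\theta$.
\end{prop}

\begin{proof}
Let $\mu$ be $\theta$-feasible and $X=\{z:\mu(z)<\theta\}$. For each infinite $\lambda<\theta$, use (F1) to inject $\{z:\mu(z)=\lambda\}$ into $[\lambda,\lambda^+)$. Together these maps form an injection $\iota\colon X\to\theta$ with $|\iota(z)|=\mu(z)$.

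For $j<\theta$ let $X_j=\{z\in X:\iota(z)<j\}$. This set is empty if $j$ is finite. Otherwise $|X_j|\le|j|$ and $\mu\le|j|$ on $X_j$. So $X_j$ is confined, by (F2), or by Lemma~\ref{lem:confined} if $|j|^+=\cf(\cc)$. Also $\mu\res X_j$ is admissible. We can therefore choose pairwise distinct functions $f_j$, $j<\theta$, such that $f_j$ is $\mu\res X_j$-tame.

These functions take $\theta$ values at every point outside $W=Z(\{f_j:j<\theta\})$, and $|W|\le\theta$. Choose pairwise disjoint sets $J_y\subseteq\theta$ with $|J_y|=\mu(y)$, for $y\in W$. For $j\in J_y$ choose a $\mu\res(X_j\setminus\{y\})$-tame function $g_j$, making the values $g_j(y)$, $j\in J_y$, pairwise distinct. Let $\F$ consist of all the $f_j$ and $g_j$.

Then $|\F|=\theta$, and $|\F(z)|\ge\mu(z)$ everywhere. If $z\in X$, the values $f_j(z)$ and $g_j(z)$ lie in $Y_{\mu(z)}(z)$ unless $j\le\iota(z)$ or $j\in J_z$ (with $J_z=\emptyset$ for $z\notin W$). There are only $\mu(z)$ such indices, so $|\F(z)|\le\mu(z)$. Outside $X$ this bound is trivial.
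\end{proof}

\section{Almost disjoint partial functions and thinning out}\label{sec:ad}

Fix a cardinal $\kappa$ of uncountable cofinality and infinite cardinals $\lambda_\alpha<\kappa$, for $\alpha<\kappa$. Call $D\subseteq\kappa$ \emph{admissible} if $\langle\lambda_\alpha:\alpha\in D\rangle$ is admissible.

The forcing below is a variant of Baumgartner's thinning-out forcing \cite{Baumgartner}. That method was adapted to total functions in \cite[Proposition 4.1]{SW}, answering a question of Zapletal \cite{Zapletal}. We build each value from finitely many non-zero digits, and we obtain the covering property by fusion.

\begin{prop}\label{prop:ad}
\textup{($\GCH$)} Let $\langle D_\eta:\eta<\kappa\rangle$ be a sequence of admissible subsets of $\kappa$, possibly with repetitions. There is a cofinality preserving extension of $V$ in which:
\begin{enumerate}
\item there are $\sigma_\eta\in\prod_{\alpha\in D_\eta}\lambda_\alpha$, for $\eta<\kappa$, with pairwise countable intersections;
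\item for every sequence of sets of ordinals $x_\nu$ with $|x_\nu|\le\nu$, indexed by the uncountable successor cardinals $\nu\le\kappa$, there is $\langle y_\nu\rangle\in V$ with $x_\nu\subseteq y_\nu$ and $|y_\nu|\le\nu$;
\item $\kappa^{<\cf(\kappa)}=\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{level} is an uncountable cardinal $\nu\le\kappa$. A condition $p$ of the poset $\mathbb T$ assigns to each level $\nu$ a set $A_\nu\subseteq\kappa$ and a function $d_\nu\colon A_\nu\times A_\nu\to\nu$, whose values we call digits. We require:
\begin{enumerate}
\item[(a)] the sets $A_\nu$ increase with $\nu$, $|A_\nu|<\nu$ at successor cardinals, and $A_\nu=\bigcup_{\rho<\nu}A_\rho$ at limit cardinals;
\item[(b)] $d_\nu(\eta,\alpha)<\lambda_\alpha$, this digit is $0$ if $\nu>\lambda_\alpha^+$, and each pair $(\eta,\alpha)$ has only finitely many non-zero digits.
\end{enumerate}
Let $q\le p$ if $A^p_\nu\subseteq A^q_\nu$ and $d^p_\nu\subseteq d^q_\nu$ for all $\nu$, and
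\begin{enumerate}
\item[(c)] whenever $\eta,\eta'\in A^p_\nu$ are distinct, $\alpha\in(A^q_\nu\setminus A^p_\nu)\cap D_\eta\cap D_{\eta'}$ and $\nu\le\lambda_\alpha^+$, there is $\rho\ge\nu$ with $d^q_\rho(\eta,\alpha)\ne d^q_\rho(\eta',\alpha)$.
\end{enumerate}
This relation is transitive.

The levelwise union of a descending sequence is a lower bound, provided that it satisfies the size bounds in (a). Only the finiteness in (b) needs an argument. The least level at which a given pair has a digit can drop only finitely often along the sequence, and after the last drop the pair receives no new digits. In particular, $\mathbb T$ is $\sigma$-closed.

For each $\alpha<\kappa$, the conditions with $\alpha\in A_{\omega_1}$ are dense. Indeed, if $\alpha\notin A_{\omega_1}$, then by (a) there is a largest level $\nu\le\lambda_\alpha^+$ with $\alpha\notin A_\nu$, and $|A_\nu|\le\min(\nu,\lambda_\alpha)$. Add $\alpha$ at all levels, let $d_\nu(\cdot,\alpha)$ inject the old set $A_\nu$ into $\min(\nu,\lambda_\alpha)$, and let all other new digits be $0$. This gives an extension.

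In the generic extension, the non-zero digits of $(\eta,\alpha)$ form a finite partial function from the levels $\le\lambda_\alpha^+$ to $\lambda_\alpha$. There are $\lambda_\alpha$ such functions. Enumerate them, and let $\sigma_\eta(\alpha)<\lambda_\alpha$ be the index of the one belonging to $(\eta,\alpha)$, for $\alpha\in D_\eta$. If $p$ is in the generic filter and $\eta,\eta'\in A^p_{\omega_1}$ are distinct, then by (c) the functions $\sigma_\eta$ and $\sigma_{\eta'}$ can agree only on the countable set $A^p_{\omega_1}$. This proves (1).

Write $p|\nu$ for the part of $p$ at levels $\le\nu$. It is determined by $A_\nu$, the first level of each element of $A_\nu$, and finitely many digits for each pair. Thus for a successor level $\nu$ and a fixed set $A_\nu$ there are at most $\nu^{<\nu}=\nu$ possibilities.

\begin{claim}\label{claim:read}
Let $\nu$ be a successor level, $p\in\mathbb T$, and $\dot\xi$ a name for an ordinal. There are $q\le p$ with $q|\nu=p|\nu$ and a function $h$ of size at most $\nu$ such that $q$ forces: some $r\in\dot G$ has $r|\nu\in\dom h$, and $\dot\xi=h(r|\nu)$ for every such $r$.
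\end{claim}

\begin{proof}
If $\nu=\kappa$, then $|\mathbb T|=\kappa$ and we can take $q=p$. So let $\nu<\kappa$.

We build a descending sequence of conditions $q_i$ with $q_i|\nu=p|\nu$, starting with $q_0=p$ and taking unions at limits $i<\nu^+$. Given $q_i$, choose if possible $r_i\le q_i$ that decides $\dot\xi$ and is incompatible with all earlier $r_j$. Let $q_{i+1}$ agree with $p$ at levels $\le\nu$ and with $r_i$ above $\nu$. Then $q_{i+1}\le q_i$.

Suppose the construction stops at $\delta<\nu^+$, and put $q=q_\delta$. The $r_i$ are predense below $q$. If $r|\nu=r_i|\nu$, then every common extension of $r$ and $q_{i+1}$ extends $r_i$. Hence the $r_i|\nu$ are pairwise distinct, and we may let $h(r_i|\nu)$ be the value decided by $r_i$.

It remains to show that the construction cannot last $\nu^+$ steps. Suppose it does. By the $\Delta$-system lemma and the count above, there is $S\in[\nu^+]^{\nu^+}$ such that the sets $A^{r_i}_\nu$, $i\in S$, form a $\Delta$-system with root $R$, and the $r_i|\nu$ have the same restriction to $R$. Put $a_i=A^{r_i}_\nu\setminus R$ and $k=\min S$. By admissibility, the set
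\[
B=A^{r_k}_{\nu^+}\cup\bigcup_{\eta\in R}\{\alpha\in D_\eta:\lambda_\alpha<\nu\}
\]
has size at most $\nu$. Choose $k<i<j$ in $S$ with $a_i$ and $a_j$ disjoint from $B$. We find a common extension $t$ of $r_i$ and $r_j$, which is a contradiction.

Above $\nu$, let $t$ agree with $r_j$. For $\rho\le\nu$ put $A^t_\rho=A^{r_i}_\rho\cup A^{r_j}_\rho$ and keep the digits of both conditions. Digits are missing only for pairs with one member in $a_i$ and the other in $a_j$. For $\alpha\in a_j$ put $\rho(\alpha)=\min(\nu,\lambda_\alpha^+)$. If $\alpha\in A^t_{\rho(\alpha)}$, let $d^t_{\rho(\alpha)}(\cdot,\alpha)$ inject $a_i\cap A^t_{\rho(\alpha)}$ into $\min(\nu,\lambda_\alpha)$. When $\lambda_\alpha\ge\nu$, let this injection also avoid the fewer than $\nu$ digits $d^{r_j}_\nu(\eta,\alpha)$, $\eta\in R$. Treat $\alpha\in a_i$ symmetrically, and let all remaining digits be $0$. Then $t$ is a condition.

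We check (c) for $t\le r_i$. At levels above $\nu$ it follows from $r_j\le q_{i+1}$. So let $\eta,\eta',\alpha$ be as in (c) at a level $\rho\le\nu$. Then $\alpha\in a_j$ and $\rho\le\rho(\alpha)$. If $\eta,\eta'\in a_i$, their digits differ at level $\rho(\alpha)$. Otherwise one of them is in $R$, so $\alpha\notin B$ gives $\lambda_\alpha\ge\nu$. If exactly one is in $R$, their digits differ at level $\nu$. If both are in $R$, then
\[
\eta,\eta'\in A^{r_k}_{\nu^+},\qquad \alpha\in A^{r_j}_{\nu^+}\setminus A^{r_k}_{\nu^+},\qquad \nu^+\le\lambda_\alpha^+.
\]
Since $r_j\le q_{k+1}$, their digits then differ at some level above $\nu$. The proof that $t\le r_j$ is the same, using $a_i\subseteq A^{r_j}_{\nu^+}$ in the last case.
\end{proof}

Now suppose that for each successor level $\nu$ we are given at most $\nu$ names for ordinals. Starting from any condition, go through the successor levels $\nu$ in increasing order. Apply Claim~\ref{claim:read} at $\nu$ to each of the given names in turn, and take unions at limit steps. A successor level $\rho$ is changed only while we treat levels $\nu<\rho$, hence fewer than $\rho$ times. So all the unions are conditions, and we end with one condition that satisfies the forcing statement of the claim for all the names. This proves (2).

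Let $\lambda\le\kappa$ be an uncountable cardinal of $V$, and let $f$ be a function from $\lambda$ to the ordinals in $V[G]$. Treat a name for $f(i)$ at level $(|i|+\aleph_0)^+\le\lambda$. By density, $f$ is computed from $G$ and a ground model sequence $\langle h_i:i<\lambda\rangle$ as in the claim. In particular its range is covered by a ground model set of size $\lambda$ in $V$. Such covering also holds for $\lambda=\omega$ by $\sigma$-closure, and for $\lambda>\kappa$ because $|\mathbb T|\le\kappa^+$. Hence cofinalities are preserved.

Finally, if $\lambda<\cf(\kappa)$ and $f\colon\lambda\to\kappa$, there are only $(\kappa^\lambda)^V=\kappa$ possible sequences $\langle h_i:i<\lambda\rangle$. Together with $\sigma$-closure for $\lambda=\omega$, this gives (3).
\end{proof}

\section{Prescribed profiles with arbitrary continuum and MA}\label{sec:main}

\subsection{Generic entire functions}

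We use a version of the poset from \cite[Section 5.1]{SW}.

\begin{definition}
For $H\subseteq\C\times\C$, the poset $\Q(H)$ consists of the pairs $(U,s)$ such that $U$ is a ball and $s$ is a finite subset of $H$ that fits $U$. Let $(U',s')\le(U,s)$ if $U'\preceq U$ and $s'\supseteq s$.
\end{definition}

Note that $(U,s)$ and $(U,s')$ are compatible iff $s\cup s'$ fits $U$. The \emph{sections} of $H$ are the sets $\{v:(z,v)\in H\}$, for $z\in\dom H$.

\begin{lemma}\label{lem:generic}
If all sections of $H$ are dense, then $\Q(H)$ adds $f\in E$ such that $(z,f(z))\in H$ for all $z\in\dom H$, and $f(y)\notin V$ for all $y\in\C^V\setminus\dom H$.
\end{lemma}

\begin{proof}
The countably many balls occurring in the generic filter $G$ are directed and have no $\prec$-minimal element. Take a coinitial sequence $U_0\succ U_1\succ\cdots$ among them. It shrinks to a function $f\in E$ that lies in all of them. If $(U,s)\in G$, then $s$ fits every $U_m$, so $s\subseteq f$. For $z\in\dom H$, the conditions with $z\in\dom s$ are dense by Lemma~\ref{lem:fit}(2).

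Given $y\notin\dom H$, $v\in\C^V$ and $(U,s)$, choose $g\in U$ extending $s$ with $g(y)\ne v$. Then choose $U'\prec U$ containing $g$ such that $U'(y)$ lies in a rational disc that omits $v$. The condition $(U',s)$ forces $f(y)\ne v$.
\end{proof}

\subsection{Freeness and successor steps}

The next notion is modeled on the increasing and entangled sets of Avraham and Shelah \cite{AS}.

\begin{definition}
Let $\bar H=\langle H_\eta:\eta\in N\rangle$ be a family of subsets of $\C\times\C$. An \emph{array} for $\bar H$ consists of a finite $u\subseteq N$ and conditions $(U_\eta,s^i_\eta)\in\Q(H_\eta)$, for $\eta\in u$ and $i<\omega_1$, such that for each $\eta$ the sets $\dom s^i_\eta$ are pairwise disjoint. Distinct $i,j$ \emph{match} if $s^i_\eta\cup s^j_\eta$ fits $U_\eta$ for all $\eta\in u$. We call $\bar H$ \emph{free} if every array has a matching pair.
\end{definition}

Adding countably many elements to each $H_\eta$ preserves freeness, because in any array only countably many $i$ use the new elements.

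\begin{lemma}\label{lem:witness}
Let $\mathbb A$ be ccc, and suppose that some condition forces that $\bar H$ is not free. Then there are an array for $\bar H$ and conditions $a_i\in\mathbb A$, $i<\omega_1$, such that $a_i\perp a_j$ whenever $i,j$ match. In particular, Knaster posets preserve freeness.
\end{lemma}

\begin{proof}
Take a name for an array without a matching pair, and a condition that forces this and decides $u$ and the $U_\eta$. Let $a_i$ extend it and decide $\langle s^i_\eta:\eta\in u\rangle$. Thin out so that for each $\eta$ the domains form a $\Delta$-system. Two of the $a_i$ are compatible, so the roots are empty. By Lemma~\ref{lem:fit}(1) we have an array as required. If $\mathbb A$ is Knaster, uncountably many $a_i$ are pairwise compatible, so $\bar H$ was not free to begin with.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\langle H_\eta:\eta\in N\rangle$ be free and $u\subseteq N$ finite. For $\eta\in u$ let $K_\eta\subseteq H_\eta$ have countable sections. Then $\prod_{\eta\in u}\Q(K_\eta)$ is ccc and forces that $\langle H_\eta:\eta\in N\setminus u\rangle$ is free.
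\end{lemma}

\begin{proof}
Let $b_i$, $i<\omega_1$, be conditions in the product. There are countably many balls and the sections are countable. So after thinning out we have $b_i(\eta)=(U_\eta,r_\eta\cup t^i_\eta)$, where the sets $\dom t^i_\eta$ are disjoint from each other and from $\dom r_\eta$. We may also assume that Lemma~\ref{lem:fit}(3), applied to $r_\eta$, $t^i_\eta$ and $U_\eta$, gives the same ball $U'_\eta$ for all $i$. The conditions $(U'_\eta,t^i_\eta)$ form an array, and if $i,j$ match in it, then $b_i$ and $b_j$ are compatible. This proves the ccc.

If the second assertion fails, Lemma~\ref{lem:witness} gives an array indexed by some $u'\subseteq N\setminus u$, with conditions $b_i$ in the product. Thin out the $b_i$ as above, and join the two arrays into one indexed by $u\cup u'$. For a matching pair $i,j$, the conditions $b_i$ and $b_j$ are both compatible and incompatible.
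\end{proof}

To obtain Martin's Axiom we destroy the ccc of those posets with which we cannot force, as is done in \cite{AS} and \cite{SW}.

\begin{lemma}\label{lem:dichotomy}
Let $\langle H_\eta:\eta\in N\rangle$ be free and let $\mathbb A$ be ccc. Either $\mathbb A$ preserves the freeness of this family, or there are a finite $u\subseteq N$ and a ccc poset of size at most $\aleph_1$ which forces that $\mathbb A$ is not ccc and that $\langle H_\eta:\eta\in N\setminus u\rangle$ is free.
\end{lemma}

\begin{proof}
If the first alternative fails, take an array and conditions $a_i$ from Lemma~\ref{lem:witness}. Each $K_\eta=\bigcup_i s^i_\eta$ is a function, so Lemma~\ref{lem:product} applies to $\prod_{\eta\in u}\Q(K_\eta)$. Put $b_i=\langle(U_\eta,s^i_\eta):\eta\in u\rangle$. If $i\neq j$ and $b_i,b_j$ are compatible, then $a_i\perp a_j$. Now restrict the product below a condition forcing that $b_i$ is in the generic filter for uncountably many $i$.
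\end{proof}

\subsection{Freeness at limit steps}\label{subsec:limit}

Let $\lambda_\alpha$, $D_\eta$ and $\sigma_\eta$ be as in Proposition~\ref{prop:ad}(1). A \emph{label of stage $\alpha$} is a triple $\ell=(\alpha,\zeta,n)$ with $\zeta<\lambda_\alpha$ and $n\in\omega$. Let $\mathbb K_\alpha$ consist of the finite partial functions that assign rational discs to labels of stage $\alpha$. A condition is extended by enlarging its domain and shrinking its discs. This version of Cohen forcing is Knaster. It adds a point $c_\ell$ for each label, lying in every disc that the generic filter assigns to $\ell$.

In this subsection, $\langle\PP_\alpha:\alpha\le\kappa\rangle$ is any finite support iteration with iterands $\dot{\mathbb B}_\alpha\times\mathbb K_\alpha$, where $\dot{\mathbb B}_\alpha$ is forced to be ccc, and $\dot z_\alpha$ is any $\PP_\alpha$-name for a complex number. We use only conditions whose $\mathbb K_\alpha$-coordinates are actual elements of $\mathbb K_\alpha$, and we write $p(\ell)$ for the disc that $p$ assigns to $\ell$. By genericity, all the points $c_\ell$ are distinct, and each set $\{c_{(\alpha,\zeta,n)}:n\in\omega\}$ is dense.

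For a set $e$ of labels, let $e\res\gamma$ be the set of its members of stage less than $\gamma$, and let
\[
s(e)=\{(z_\alpha,c_\ell):\ell\in e\text{ has stage }\alpha\}.
\]
If $s(e)$ is a function, then distinct labels in $e$ belong to distinct points $z_\alpha$, and so have distinct stages. Put
\[
L_\eta=\{(\alpha,\sigma_\eta(\alpha),n):\alpha\in D_\eta,\ n\in\omega\},\qquad H^\alpha_\eta=s(L_\eta\res\alpha).
\]

The use of Cohen generic values to pass limit stages comes from \cite[Section 5.3]{SW}, where it is traced to Burke \cite{Burke} and Shelah \cite{Shelah}. We give a direct argument suited to freeness. The first step is to shrink the balls until the discs of a condition impose no further constraint.

\begin{lemma}\label{lem:shrink}
Let $\gamma\le\delta\le\kappa$, $p\in\PP_\delta$, and let $u$ be finite. For $\eta\in u$ let $e_\eta$ be a finite set of labels to which $p$ assigns discs, and suppose that $p$ forces that $s(e_\eta)$ fits the ball $U_\eta$. Then there are $q\le p$ in $\PP_\delta$ and balls $U'_\eta\preceq U_\eta$ such that, for all $\eta\in u$,
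\begin{enumerate}
\item $q\res\gamma$ forces that $s(e_\eta\res\gamma)$ fits $U'_\eta$;
\item if $\ell\in e_\eta$ has stage $\varepsilon\ge\gamma$, then $q\res\varepsilon$ forces $U'_\eta(\dot z_\varepsilon)\subseteq q(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\delta$. If no label in the $e_\eta$ has stage $\ge\gamma$, take $q=p$ and $U'_\eta=U_\eta$, and use Lemma~\ref{lem:fit}(1). Otherwise let $\varepsilon$ be the largest stage that occurs, and work in a $\PP_\varepsilon$-extension by a filter containing $p\res\varepsilon$.

Suppose that $e_\eta$ has a label $\ell$ of stage $\varepsilon$. In a further extension, $s(e_\eta)$ fits $U_\eta$ and $c_\ell\in p(\ell)$. By Lemma~\ref{lem:fit}(2), there is a Gaussian rational $v\in p(\ell)$ such that $s(e_\eta\res\varepsilon)\cup\{(z_\varepsilon,v)\}$ fits $U_\eta$. By absoluteness this has a witness in the $\PP_\varepsilon$-extension. For a small enough ball $U^*_\eta\prec U_\eta$ around the witness, $s(e_\eta\res\varepsilon)$ fits $U^*_\eta$ and $U^*_\eta(z_\varepsilon)\subseteq p(\ell)$. For the other $\eta$ put $U^*_\eta=U_\eta$.

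Let $p'\le p\res\varepsilon$ decide the $U^*_\eta$ and force these properties. Apply the induction hypothesis to $p'$, the $e_\eta\res\varepsilon$ and the $U^*_\eta$, and append $p\res[\varepsilon,\delta)$ to the resulting condition.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\alpha<\kappa$ be a limit ordinal and $N\subseteq\kappa$. If $\PP_\beta$ forces that $\langle H^\beta_\eta:\eta\in N\rangle$ is free for every $\beta<\alpha$, then $\PP_\alpha$ forces that $\langle H^\alpha_\eta:\eta\in N\rangle$ is free.
\end{prop}

\begin{proof}
Suppose that $p$ forces that the conditions $(U_\eta,\dot s^i_\eta)$, for $\eta\in u$ and $i<\omega_1$, form an array without a matching pair. Choose $p_i\le p$ and finite sets $e^i_\eta\subseteq L_\eta\res\alpha$ such that $p_i$ forces $\dot s^i_\eta=s(e^i_\eta)$ and assigns discs to all labels in $e^i_\eta$. After strengthening the $p_i$, we will find $\beta<\alpha$, an uncountable $I\subseteq\omega_1$ and balls $U'_\eta\preceq U_\eta$ such that, for $i\in I$ and $\eta\in u$:
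\begin{enumerate}
\item[(i)] the supports of the conditions $p_j$, $j\in I$, are pairwise disjoint on $[\beta,\alpha)$;
\item[(ii)] $p_i\res\beta$ forces that $s(e^i_\eta\res\beta)$ fits $U'_\eta$;
\item[(iii)] if $\ell\in e^i_\eta$ has stage $\varepsilon\ge\beta$, then $p_i\res\varepsilon$ forces $U'_\eta(\dot z_\varepsilon)\subseteq p_i(\ell)$, and $\ell\notin L_{\eta'}$ for all $\eta'\in u\setminus\{\eta\}$.
\end{enumerate}

If $\cf(\alpha)\ne\omega_1$, then uncountably many $p_i$ lie in one $\PP_\beta$, and $U'_\eta=U_\eta$ works. Otherwise let $\langle\alpha_i:i<\omega_1\rangle$ be increasing, continuous and cofinal in $\alpha$. For limit $i$, strengthen $p_i$ by Lemma~\ref{lem:shrink} with $\gamma=\alpha_i$. By Fodor's lemma, for uncountably many $i$ the support of $p_i\res\alpha_i$ lies below one $\beta<\alpha$. Increase $\beta$ past the countably many points below $\alpha$ at which two of the $\sigma_\eta$, $\eta\in u$, agree. Now thin out so that $\alpha_i>\beta$, the balls given by the lemma do not depend on $i$, and $p_i\in\PP_{\alpha_j}$ for $i<j$. Then (i)--(iii) hold.

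Take a $\PP_\beta$-generic filter containing $p_i\res\beta$ for uncountably many $i\in I$. By (i), any two of these $p_i$ lie in a common $\PP_\alpha$-generic filter extending it. So for each $\eta$ the corresponding functions $s(e^i_\eta\res\beta)$ have pairwise disjoint domains. By (ii) they form an array with the balls $U'_\eta$, and freeness at stage $\beta$ gives a matching pair $i,j$. Put $e_\eta=e^i_\eta\cup e^j_\eta$. There is then $r\le p_i\res\beta,p_j\res\beta$ in $\PP_\beta$ forcing that $s(e_\eta\res\beta)$ fits $U'_\eta$ for all $\eta\in u$. Let
\[
p^*=r\cup p_i\res[\beta,\alpha)\cup p_j\res[\beta,\alpha).
\]
This is a common extension of $p_i$ and $p_j$.

We now go up through the finitely many stages $\varepsilon\ge\beta$ of labels in the $e_\eta$. Suppose that $q\le p^*\res\varepsilon$ in $\PP_\varepsilon$ forces that $s(e_\eta\res\varepsilon)$ fits $U'_\eta$ for all $\eta\in u$. Consider those $\eta$ for which $e_\eta$ has a label $\ell_\eta$ of stage $\varepsilon$. Since $p^*$ forces that $s(e_\eta)$ is a function, this label is unique and $q$ forces $\dot z_\varepsilon\notin\dom s(e_\eta\res\varepsilon)$. By Lemma~\ref{lem:fit}(2), we can strengthen $q$ to decide rational discs $O_\eta$ such that, in every further extension,
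\[
s(e_\eta\res\varepsilon)\cup\{(z_\varepsilon,v)\}\text{ fits }U'_\eta\text{ for all }v\in O_\eta.
\]
By (iii) we have $O_\eta\subseteq U'_\eta(z_\varepsilon)\subseteq p^*(\ell_\eta)$, and the labels $\ell_\eta$ are pairwise distinct. So we may append $p^*(\varepsilon)$ to $q$ and shrink the disc of each $\ell_\eta$ to $O_\eta$. The result forces that $s(e_\eta\res(\varepsilon+1))$ fits $U'_\eta$ for all $\eta\in u$. We copy $p^*$ up to the next relevant stage, or up to $\alpha$ if there is none, and repeat.

In the end, an extension of $p^*$ forces that every $s(e_\eta)$ fits $U'_\eta\subseteq U_\eta$. It thus forces that $i,j$ match in the original array, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
\textup{($\GCH$)} For every cardinal $\kappa$ of uncountable cofinality there is a forcing extension, with the same cardinals and cofinalities, in which the following hold.
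\begin{enumerate}
\item $\cc=\kappa$, and $\MA_\lambda$ holds for all $\lambda<\cf(\kappa)$. In particular, $\MA$ holds if $\kappa$ is regular.
\item There is a universal system.
\item For every infinite $\theta\le\kappa$, a function from $\C$ to the infinite cardinals is the profile of a family of $\theta$ entire functions if and only if it is $\theta$-feasible.
\item There is a Wetzel family.
\end{enumerate}
The families in \textup{(3)} and \textup{(4)} can be chosen so that each member $f$ satisfies $f(z)=O(\varphi(|z|))$.
\end{thm}

\begin{proof}
Enumerate $\kappa\times\kappa\times\omega\times\kappa$ as $\langle(\beta_\alpha,\gamma_\alpha,n_\alpha,\xi_\alpha):\alpha<\kappa\rangle$, ordering the tuples first by their maximum and then lexicographically. The entries of the $\alpha$-th tuple are at most $\alpha$. For each $\delta<\kappa$, the tuples with all entries $\le\delta$ form a proper initial segment. Put $\lambda_\alpha=|\xi_\alpha|+\aleph_0$.

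Let $\mathcal D$ be the set of admissible bounded subsets of $\kappa$ in $V$. By $\GCH$ it has size $\kappa$. Let $\langle D_\eta:\eta<\kappa\rangle$ list each member of $\mathcal D$ exactly $\kappa$ times, and let $V_1$ be the extension given by Proposition~\ref{prop:ad}.

\smallskip
\emph{The iteration.} In $V_1$ we define an iteration as in Section~\ref{subsec:limit}, with iterands of size less than $\kappa$. Since $\kappa^{<\cf(\kappa)}=\kappa$, each $\PP_\alpha$ will have a dense subset of size at most $\kappa$, and at most $\kappa$ nice names for subsets of ordinals below $\cf(\kappa)$. Splitting $\kappa$ into $\kappa$ sets of size $\kappa$, we can therefore set up two bookkeeping devices.

The first provides $\PP_\alpha$-names $\dot g_\alpha$ such that $\{g_\alpha:\alpha<\kappa\}$ is the set of all entire functions of the final model. Let $z_\alpha$ be the $n_\alpha$-th point of $Z(\{g_{\beta_\alpha},g_{\gamma_\alpha}\})$, ordered by modulus and then by argument. If there is no such point, let $z_\alpha=0$. Call $\alpha$ \emph{new} if $(z_\alpha,\lambda_\alpha)\ne(z_\beta,\lambda_\beta)$ for all $\beta<\alpha$.

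The second device gives each stage $\alpha$ one of the following tasks:
\begin{enumerate}
\item[(A)] a $\PP_\alpha$-name $\dot{\mathbb A}$ for a partial order on an ordinal below $\cf(\kappa)$;
\item[(B)] a pair $(D,\gamma)$ with $D\in\mathcal D$, $D\subseteq\alpha$ and $\gamma<\alpha$.
\end{enumerate}
Every nice name of type (A) from any stage, and every pair in $\mathcal D\times\kappa$, is to occur at $\kappa$ stages.

Along with the iteration we define, in $V_1$, decreasing sets $N_\alpha\subseteq\kappa$ with $|\kappa\setminus N_\alpha|\le|\alpha|+\aleph_0$ such that
\begin{equation}\tag{$*$}
\PP_\alpha\text{ forces that }\langle H^\alpha_\eta:\eta\in N_\alpha\rangle\text{ is free.}
\end{equation}
We start with $N_0=\kappa$. At limits we take intersections, and Proposition~\ref{prop:limit} gives $(*)$. Suppose now that $(*)$ holds at $\alpha$.

For a task (A), work in the $\PP_\alpha$-extension. If $\mathbb A$ is not ccc, let $\mathbb B_\alpha$ be trivial. If it is ccc and preserves the freeness in $(*)$, let $\mathbb B_\alpha=\mathbb A$. Otherwise let $\mathbb B_\alpha$ and $u$ be given by Lemma~\ref{lem:dichotomy}. By the ccc, a countable set in $V_1$ includes every possible value of $u$. Remove this set from $N_\alpha$ to obtain $N_{\alpha+1}$.

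For a task (B), choose $\eta\in N_\alpha$ with $D_\eta=D$ and put $N_{\alpha+1}=N_\alpha\setminus\{\eta\}$. In the $\PP_\alpha$-extension, consider the points $z\ne z_\gamma$ that equal $z_\beta$ for some new $\beta\in D$. For each of them select the unique such $\beta$ with $\lambda_\beta$ least, and let $T$ be the set of selected stages. Put
\[
K=\{(z_\beta,c_{(\beta,\sigma_\eta(\beta),n)}):\beta\in T,\ n\in\omega\}\subseteq H^\alpha_\eta,\qquad \mathbb B_\alpha=\Q(K).
\]
The sections of $K$ are countable and dense, so Lemmas~\ref{lem:product} and~\ref{lem:generic} apply. Let $f_\alpha$ be the generic function.

In both cases $\mathbb B_\alpha$ is ccc and forces that $\langle H^\alpha_\eta:\eta\in N_{\alpha+1}\rangle$ is free. The Knaster poset $\mathbb K_\alpha$ preserves this, and each $H^{\alpha+1}_\eta\setminus H^\alpha_\eta$ is countable. So $(*)$ holds at $\alpha+1$, and the construction is complete.

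\smallskip
\emph{Proof of (1).} Work in the $\PP_\kappa$-extension of $V_1$. It has the cofinalities of $V$. The Cohen points and the count of names give $\cc=\kappa$.

For $\MA_\lambda$ with $\lambda<\cf(\kappa)$, it suffices to consider a ccc order $\mathbb A$ on an ordinal $\le\lambda$, together with $\lambda$ dense sets. These appear at an intermediate stage, and a name for $\mathbb A$ is the task at some later stage $\alpha$. Since $\mathbb A$ is ccc in the final model, we must have $\mathbb B_\alpha=\mathbb A$. This provides the required filter.

\smallskip
\emph{Proof of (2) and (3).} For $\delta\le\kappa$ put $Z_\delta=Z(\{g_\beta:\beta<\delta\})$. Then $Z_\kappa=\C$. So for each $z\in\C$ and each infinite cardinal $\lambda<\kappa$ there is a unique new stage $\alpha(z,\lambda)$ whose point is $z$ and whose cardinal is $\lambda$. Let
\[
Y_\lambda(z)=\{c_\ell:\ell\text{ has stage }\alpha(z,\lambda')\text{ for some infinite cardinal }\lambda'\le\lambda\}.
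\]
This set has size $\lambda$ and increases with $\lambda$.

\begin{claim}\label{claim:tame}
Let $\omega\le\delta<\kappa$ and $X\subseteq Z_\delta$, and let $\mu\colon X\to\kappa$ be admissible. Then the $\mu$-tame functions take $\kappa$ values at each $y\notin X$.
\end{claim}

\begin{proof}
As $|X|\le|\delta|$, the function $\min(\mu,|\delta|)$ is admissible too. So we may assume $\mu\le|\delta|$. The set $S=\{\alpha(z,\mu(z)):z\in X\}$ is admissible. It is bounded in $\kappa$, because each pair $(z,\mu(z))$ arises from a tuple with all entries $\le\delta$.

For infinite $\lambda<\kappa$, the set $x_{\lambda^+}=\{\alpha\in S:\lambda_\alpha=\lambda\}$ has size at most $\lambda^+$. By the ccc and Proposition~\ref{prop:ad}(2), there is a sequence $\langle y_{\lambda^+}\rangle\in V$ with $x_{\lambda^+}\subseteq y_{\lambda^+}$ and $|y_{\lambda^+}|\le\lambda^+$. Then
\[
D=\{\alpha\le\sup S:\alpha\in y_{\lambda_\alpha^+}\}
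\]
belongs to $\mathcal D$ and includes $S$.

Choose $\gamma$ with $y=z_\gamma$, and let $\alpha$ be one of the $\kappa$ stages with task $(D,\gamma)$. For each $z\in X$, a new stage $\beta$ with $z_\beta=z$ and $\lambda_\beta\le\mu(z)$ is selected there. Hence $f_\alpha$ is $\mu$-tame. By Lemma~\ref{lem:generic}, $f_\alpha(y)$ lies in the $\PP_{\alpha+1}$-extension but not in the $\PP_\alpha$-extension. These $\kappa$ values are therefore distinct.
\end{proof}

Every confined set lies in some $Z_\delta$ with $\delta<\kappa$. To see this, apply the definition to the chain of sets $\{g_\beta:\beta<\delta\}$, with $\delta$ running through a cofinal sequence in $\kappa$. So Claim~\ref{claim:tame} proves (2). Propositions~\ref{prop:necessary} and~\ref{prop:realize} now give (3), with families contained in $E$.

\smallskip
\emph{Proof of (4).} Each $Z_\delta$ with $\omega\le\delta<\kappa$ is confined. For regular $\kappa$ this follows from its size. For singular $\kappa$, Claim~\ref{claim:tame} gives $\kappa$ functions with at most $|\delta|$ values at each point of $Z_\delta$, and Proposition~\ref{prop:necessary} applies.

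Let $\mu(z)=\min\{|\delta|:\omega\le\delta<\kappa,\ z\in Z_\delta\}$. Then $\{z:\mu(z)\le\lambda\}=Z_{\lambda^+}$ for all infinite $\lambda<\kappa$, so $\mu$ is $\kappa$-feasible. Since $\mu<\kappa$ everywhere, a family of size $\kappa$ with profile $\mu$ is a Wetzel family.
\end{proof}

\begin{cor}
Consider the statement that, for each infinite $\theta\le\cc$, every function from $\C$ to the infinite cardinals $\le\theta$ that satisfies \textup{(F1)} is the profile of a family of size $\theta$. Over a model of $\GCH$ it can be forced, preserving cofinalities, together with $\MA+\cc=\kappa$ for any regular uncountable $\kappa$. It fails whenever $\cc$ is singular.
\end{cor}

\begin{proof}
For regular $\cc$, (F1) implies (F2), so Theorem~\ref{thm:main} gives the first part. If $\cc$ is singular, take a set $X$ of size $\cf(\cc)$ that is not confined. The function equal to $\cf(\cc)$ on $X$ and to $\cc$ elsewhere satisfies (F1) but not (F2), for $\theta=\cc$.
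\end{proof}

When $\cc=\lambda^{++}$, condition (F1) forces a Wetzel family to take $\lambda^+$ values at most points. Nevertheless, almost all of its members can share fewer values. Say that $\F$ \emph{concentrates on $\lambda$ values} if for each $z$ there is a set of size at most $\lambda$ that contains $f(z)$ for all but fewer than $|\F|$ members $f$ of $\F$.

\begin{cor}\label{cor:essential}
Let $\lambda$ be infinite and $\kappa=\lambda^{++}$. In the model of Theorem~\ref{thm:main} there is a Wetzel family that concentrates on $\lambda$ values, and no family of size $\cc$ concentrates on $\lambda'$ values for any $\lambda'<\lambda$. In particular, $\MA+\cc=\aleph_2$ is consistent with a Wetzel family that concentrates on countably many values.
\end{cor}

\begin{proof}
Write $\C=\{x_\xi:\xi<\kappa\}$. A constant function with value $\lambda$ on at most $\lambda^+$ points is admissible. So there are distinct functions $h_j$, $j<\kappa$, with $h_j(x_\xi)\in Y_\lambda(x_\xi)$ whenever $\xi<j$. They form the required family.

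Suppose that a family of size $\cc$ concentrates on $\lambda'<\lambda$ values, and fix $\lambda^+$ points. Since $\cc$ is regular, after discarding fewer than $\cc$ functions we have at most $\lambda'$ values at each of these points. Let $\mathcal G$ consist of $\lambda$ of the remaining functions. Then $Z(\mathcal G)$ contains all $\lambda^+$ points, contradicting $|Z(\mathcal G)|\le\lambda$.
\end{proof}

\section{Open questions}

Our classification does not cover finite values, where topology enters. For infinite $\F$ and finite $n$, the identity theorem shows that $\{z:|\F(z)|\le n\}$ has no accumulation point.

\begin{quest}
Which profiles that take some finite values occur under $\CH$, or in the models of Theorem~\ref{thm:main}?
\end{quest}

Like \cite{SW}, we need $\GCH$ for the preparation.

\begin{quest}
Does $\ZFC$ prove that, whenever $\kappa^{\aleph_0}=\kappa$ is infinite, some cofinality preserving extension has $\cc=\kappa$ and a Wetzel family?
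\end{quest}

\begin{quest}
If every $\cc$-feasible function is the profile of a family of size $\cc$, must there be a universal system, with $\Hol$ in place of $E$ in Definition~\ref{def:system}?
\end{quest}

\end{document}
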